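\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Almost rational curves on Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Calabi--Yau manifold, whatever its dimension and Picard number, contains rational curves up to an arbitrarily small error: for every $\eps>0$ it contains spheres of arbitrarily large area which are holomorphic outside a part of area less than $\eps$. Among compact K\"ahler manifolds with $c_1=0$, this fails only for torus quotients. As a consequence, a Calabi--Yau manifold contains area minimizing spheres whose area exceeds their degree by an arbitrarily small amount.
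\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold with $c_1=0$ has a finite \'etale cover which is the product of a torus and a simply connected manifold with trivial canonical bundle~\cite{Bea}. In this paper, a \emph{Calabi--Yau manifold} is any simply connected compact K\"ahler manifold of positive dimension with trivial canonical bundle; hyperk\"ahler manifolds are included. Tori contain no rational curves, and the other factor is expected to behave in the opposite way.

\begin{conj}\label{conj}
Every projective Calabi--Yau manifold contains a rational curve.
\end{conj}

For surfaces this is a theorem of Bogomolov and Mumford~\cite{MM}. For threefolds, Heath-Brown and Wilson~\cite{HW} proved it when the Picard number is larger than $13$. Oguiso~\cite{Ogu} singled out the case of threefolds carrying a non-zero nef divisor which is not ample. Diverio and Ferretti~\cite{DF} settled that case when $b_2\geq5$, and Liu and Svaldi~\cite{LS} when $c_3\neq0$; in general it follows from the generalised abundance theorem recently announced in~\cite{OA1}. All these arguments find rational curves in the fibres of a contraction, so they say nothing when the Picard number is one. In that case one knows by~\cite{OA2}, see also~\cite{LSWZ}, that there is an entire curve, but this property is shared by tori.

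Our main result establishes Conjecture~\ref{conj} up to an arbitrarily small error, with no assumption on the dimension, the Picard number or the Chern classes. We say that a Lipschitz map $u\colon\Sigma\to X$ from a compact oriented surface is \emph{$\eps$-holomorphic} if there is an open set $U\subset\Sigma$, with a complex structure given by oriented bi-Lipschitz charts, such that $u|_U$ is holomorphic and $\Area(u|_{\Sigma\setminus U})<\eps$. Areas are counted with multiplicity.

\begin{thm}\label{main.thm}
Let $X$ be a Calabi--Yau manifold, endowed with any K\"ahler metric. For every $\eps>0$ there are $\eps$-holomorphic maps $u\colon S^2\to X$ of arbitrarily large area. Moreover, the holomorphic part of $u$ may be required to contain any given finite collection of holomorphic maps $\overline\D\to X$.
\end{thm}

The error $\eps$ is absolute, not relative to the area of $u$. To appreciate this, let $X\subset\mathbb P^N$ and normalize the Fubini--Study metric so that lines have area $1$. By Wirtinger's inequality, a sphere of degree $d>0$ in $X$ has area at least $d$, and Conjecture~\ref{conj} asks for a case of equality. Theorem~\ref{main.thm} provides spheres of degree $d>0$ and area less than $d+2\eps$. Minimizing the area in their homotopy classes, we obtain the following characterization of torus quotients.

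\begin{thm}\label{min.thm}
Let $(X,\omega)$ be a compact K\"ahler manifold with $c_1(X)_\R=0$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is not a finite \'etale quotient of a torus;
\item for every $\eps>0$ there is a non-constant branched minimal sphere $u\colon S^2\to X$, of least area in its homotopy class, with $\Area(u)-\int u^*\omega<\eps$.
\end{enumerate}
\end{thm}

We do not prove Conjecture~\ref{conj} itself. The error cannot be removed under the hypotheses of Theorem~\ref{main.thm}, since a very general non-projective K3 surface contains no curves. On the other hand, condition (2) already forces the existence of entire curves, cf.~Corollary~\ref{dich.cor}, while it fails for tori. In Section~\ref{sec.rc} we discuss what remains to be done.

Both theorems rest on the following result, which can be seen as a holomorphic analogue of the Bonnet--Myers theorem. Given two Lipschitz paths $P,P'$ with the same endpoints, we write $P\rightsquigarrow_\eps P'$ if the loop $P'P^{-1}$ is the oriented boundary of an $\eps$-holomorphic disc.

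\begin{thm}\label{short.thm}
Let $X$ be a Calabi--Yau manifold and let $p_-\neq p_+$ be two points of $X$. There is a constant $\ell_0$ such that, for every Lipschitz path $P$ from $p_-$ to $p_+$ and every $\eps>0$, there is a path $P'$ of length at most $\ell_0$ with $P\rightsquigarrow_\eps P'$.
\end{thm}

The point is that $\ell_0$ depends neither on $P$ nor on $\eps$. Paths of bounded length form a compact set. Hence, if we alternately push a path across a holomorphic disc and shorten it, then it almost returns to an earlier position, and in the meantime it has swept out a sphere.

To prove Theorem~\ref{short.thm}, we minimize the area of a holomorphic disc plus a penalty which keeps part of its boundary near $P$. We then vary the minimizer along a holomorphic frame which is unitary on the boundary. This kind of variation is taken from the recent work on Kobayashi's conjecture~\cite{OA2,LSWZ}, and we use the analytic set-up of~\cite{LSWZ}. By itself it only detects the Ricci curvature. The main new idea is to add a small functional of the boundary curve which detects the full curvature tensor, and which makes every long free boundary unstable. Its second variation is computed as for the parallel coupling of Brownian motions, cf.~\cite{Ken}.

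\section{Preliminaries}

Theorems~\ref{main.thm} and~\ref{short.thm} do not depend on the choice of the metric. Until the proof of Theorem~\ref{main.thm} is complete, $X$ is a Calabi--Yau manifold of dimension $n$ with a Ricci-flat K\"ahler metric~\cite{Yau}. We regard the real tangent bundle $T_X$ as a Hermitian holomorphic bundle by means of the complex structure $J$. The letters $c,C$ denote positive constants which may change from line to line. Unless otherwise stated, they depend only on $X$, its metric and $p_\pm$.

\subsection{Calabi--Yau manifolds}\label{cy.sect}
The holomorphic volume form of $X$ has constant norm. By~\cite{Bea}, $X$ is an isometric product of non-flat manifolds with holonomy $SU(m)$, $m\geq2$, or $Sp(m)$. These groups act transitively on the unit sphere. In particular $n\geq2$.

\subsection{Almost holomorphic homotopies}\label{htpy.sect}
We will use three elementary facts. First, if $P\rightsquigarrow_\eps P'\rightsquigarrow_{\eps'}P''$, then $P\rightsquigarrow_{\eps+\eps'}P''$, by gluing the discs. Second, a homotopy of area less than $\eps$ is $\eps$-holomorphic; this applies to reparametrizations, and to homotopies inside a curve. Third, two paths with the same endpoints, of length at most $\ell$ and at small uniform distance $r$, are joined by a homotopy of area at most $C\ell r$.

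\subsection{Holomorphic discs}
Let $\mathcal D$ be the set of holomorphic maps $f\colon\D\to X$ with finite area $A(f)=\int|f'|^2$. Such a map is of class $W^{1,2}$, hence has a trace on $\partial\D$. We will identify $\D$ with the upper half-plane $\HH$ by a M\"obius transformation. Sobolev spaces, the Hardy space $H^2$ and smoothness up to the boundary always refer to $\D$.

\begin{lem}\label{gromov.lem}
\begin{enumerate}
\item If a holomorphic map from a disc of radius $2r$ to $X$ has area $E\leq c$, then $|f'|^2\leq CE/r^2$ on the concentric disc of radius $r$.
\item A sequence $f_i\in\mathcal D$ of bounded area has a subsequence whose traces converge almost everywhere to the trace of some $f\in\mathcal D$ with $A(f)\leq\liminf A(f_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the mean value inequality. By (1) and removal of singularities, a subsequence converges to some $f\in\mathcal D$ locally uniformly outside a finite set; see~\cite[Chapter~4]{MS} for these facts. It then converges weakly in $W^{1,2}$, and the trace operator $W^{1,2}(\D)\to L^2(\partial\D)$ is compact.
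\end{proof}

The first part of the next statement is a form of the Wiener--Masani factorization, proved in~\cite{LSWZ} following~\cite[Proposition~6.1]{BR}. The second is due to Forstneri\v c~\cite[Theorems~1.1 and~1.2]{For}.

\begin{thm}\label{frame.thm}
Let $f\in\mathcal D$ be of class $W^{1,3}$, so that $f$ is continuous on $\overline\D$.
\begin{enumerate}
\item The bundle $f^*T_X$ has a frame $e_1,\dots,e_n$ over $\overline\D$ which is of class $W^{1,3}$, holomorphic on $\D$ and unitary on $\partial\D$.
\item The holomorphic discs of class $W^{1,3}$ form a complex Banach manifold, whose tangent space at $f$ consists of the holomorphic sections of $f^*T_X$ of class $W^{1,3}$.
\end{enumerate}
\end{thm}

The following two lemmas adapt arguments of~\cite{LSWZ}.

\begin{lem}\label{reg.lem}
Let $\Phi$ be a function of the trace which is Lipschitz for the $L^1(\partial\D)$ distance. If $f$ minimizes $A+\Phi$ on $\mathcal D$, then $f$ is of class $W^{1,3}$ and $f'=\sum a_je_j$ with $a_j\in H^2$. In particular, $f|_{\partial\D}$ is absolutely continuous.
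\end{lem}

\begin{proof}
Let $A_s$ be the area of $f$ on $\{|z|>1-s\}$. Comparing $f$ with $f((1-s)z)$ and using the Cauchy--Schwarz inequality along radii, we get $A_s=O(\sqrt{sA_s})$, that is, $A_s=O(s)$. Lemma~\ref{gromov.lem}(1) gives $|f'|=O(s^{-1/2})$ on $\{|z|=1-s\}$. Summing over dyadic annuli, we find $\int|f'|^3<\infty$. The frame $e_j$ is continuous on $\overline\D$, so $|a|$ and $|f'|$ are comparable. The circular means of $|a|^2$ increase with the radius; since $A_s=O(s)$, they are bounded.
\end{proof}

\begin{lem}\label{levi.lem}
Let $f$ and $e_j$ be as in Theorem~\ref{frame.thm}, and let $\varphi$ be a holomorphic function, smooth on $\overline\D$. Let $\zeta\mapsto f_{j,\zeta}$ be a holomorphic family of $W^{1,3}$ discs with $f_{j,0}=f$ and tangent vector $\varphi e_j$. Then
\[
\sum_j\Delta_\zeta A(f_{j,\zeta})|_{\zeta=0}\leq4n\int_\D|\varphi'|^2.
\]
\end{lem}

\begin{proof}
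The volume form evaluated on $e_1,\dots,e_n$ is a holomorphic function without zeros, of constant modulus on $\partial\D$, hence constant. Thus the Gram matrix of the frame has determinant $1$, and $\sum|e_j|^2\geq n$ with equality on $\partial\D$.

A holomorphic map $F(\zeta,z)$ to a K\"ahler manifold satisfies $\Delta_\zeta|\partial_zF|^2=\Delta_z|\partial_\zeta F|^2$, as one sees from a local potential. So the left-hand side equals $\lim_{r\to1}rm'(r)$, where $m(r)=\int_0^{2\pi}\sum_j|\varphi e_j|^2(re^{i\theta})\,d\theta$. Put $m_0(r)=\int_0^{2\pi}|\varphi(re^{i\theta})|^2d\theta$. Then $m\geq nm_0$ with equality at $r=1$, so the limit is at most $nm_0'(1)=4n\int|\varphi'|^2$.
\end{proof}

Finally, we show that a very small set of bad boundary points can be bypassed.

\begin{lem}\label{bypass.lem}
There is a constant $C_1$ with the following property. Let $f$ be a holomorphic map from $\{z\in\HH:|z|<8\}$ to $X$, continuous on the closure, of area at most $E$, where $E\geq1$. Let $b\colon X\to[0,1]$ satisfy $\|b\|_{C^2}\leq1$, and let $0<r\leq1$. Assume that $b\circ f\leq r$ on $[-8,8]$ outside a set of measure at most $\exp(-C_1E/r)$. Then there is a rectangle $[x_-,x_+]\times[0,h]$, with $2<\pm x_\pm<3$ and $0<h<1$, on whose top and vertical sides $b\circ f<3r$.
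\end{lem}

\begin{proof}
Let $E_i$ be the area of $f$ on $\{2^{-i-1}<\im z\leq2^{-i}\}$. Let $m=\lceil C_2E/r\rceil$, with $C_2$ large, and choose $C_1$ so that the exceptional set has measure at most $2^{-3m}$. There is $j\in[m,2m]$ with $\sum_i2^{-|i-j|}E_i\leq3E/m$. Put $h=2^{-j}$, and let $z=x+ih$ with $|x|\leq3$.

The Green function $G(z,w)$ of the half-disc is at most $\log|(z-\bar w)/(z-w)|$. For $|z-w|\geq h/4$ this is at most $C\min(h/\im w,\im w/h)$. For $|z-w|<h/4$, Lemma~\ref{gromov.lem}(1) gives $|f'(w)|^2\leq CE/(mh^2)$. Therefore $\int G(z,\cdot)|f'|^2\leq CE/m$. Since $\Delta(b\circ f)\geq-C|f'|^2$, the Riesz formula yields
\[
b(f(z))\leq r+C2^{-3m}/h+Ch+CE/m<2r.
\]
Here the second and third terms bound the harmonic measures of the exceptional set and of the semicircle. Finally, the integral of $|f'|$ over $[-3,3]\times[0,h]$ is at most $\sqrt{6hE}<r$. So we can choose the two vertical sides with images of length less than $r$.
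\end{proof}

\section{Curvature and boundary curves}

Let $G$ be a smooth function on $X\times X$, and let $O\colon T_pX\to T_qX$ be a unitary map. We set
\[
\LL_OG=\sum_v\Hess G\big((v,Ov),(v,Ov)\big),
\]
where $v$ runs over a real orthonormal basis of $T_pX$. If $d=\dist(p,q)$ is small, we denote by $\Pi$ the parallel transport along the shortest geodesic from $p$ to $q$. Linear maps are given the real Hilbert--Schmidt norm. We fix a smooth function $\delta$ on $X\times X$ which equals $d^2$ near the diagonal.

\begin{lem}\label{two.lem}
There is a smooth function $\psi$ on $X\times X$ such that, for all small $d$ and all $O$,
\[
\LL_O\psi\geq cd^4-C|O-\Pi|^2,\qquad \LL_O\delta\geq|O-\Pi|^2-Cd^4.
\]
\end{lem}

\begin{proof}
Put $u=\exp_p^{-1}q$ and $\beta=|O-\Pi|$. Trivialize $T_X$ by parallel transport along $s\mapsto\exp_p(su)$, $0\leq s\leq1$. The Jacobi operator $R(s)$ of this geodesic is trace-free, and $R(s)=R_u+O(d^3)$, where $R_u=R(\cdot,u)u$.

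The Hessian of $\delta/2$ on $(v,Ov)$ is the index form $I(Y)=\int_0^1|Y'|^2-\langle RY,Y\rangle$ of the Jacobi field $Y$ with boundary values $v$ and $Ov$. Write $Y=Y_0+Y_1$, where $Y_0=(1-s)v+sOv$. Then $I(Y)=I(Y_0)-I(Y_1)$, and the Jacobi equation gives $Y_1=\frac12s(1-s)R_uv+O(d^2\beta+d^3)$ in the $C^1$ norm. Summing over $v$, we get
\begin{equation}\label{dist.eq}
\LL_O(\delta/2)=\beta^2-\tfrac1{12}|R_u|^2+O(d^2\beta+d^5).
\end{equation}
This proves the second inequality.

Assume first that $X$ has irreducible holonomy. By~\S\ref{cy.sect}, the only parallel quartic forms on $T_X$ are the multiples of $|u|^4$. They form the kernel of the self-adjoint elliptic operator $\operatorname{tr}\nabla^2$ on quartic forms, with the inner product given by integration over the unit sphere bundle. As $X$ is not flat, $|R_u|^2$ has positive integral. Hence there are a smooth quartic form $T$ and $c>0$ with $(\operatorname{tr}\nabla^2T)(u)=c|u|^4-\frac1{12}|R_u|^2$. In general, we add the forms coming from the factors of $X$, and get
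\begin{equation}\label{poisson.eq}
(\operatorname{tr}\nabla^2T)(u)+\tfrac1{12}|R_u|^2\geq c|u|^4.
\end{equation}

Let $\psi_0(p,q)=T_p(u)$. Move $p$ and $q$ along the geodesics with velocities $v$ and $Ov$, and let $u(r)$ be the resulting vector, in a frame which is parallel along the first geodesic. In the Taylor expansion of $u(r)$ in the variables $(u,rv,rOv)$, the linear term is $u+r(Ov-v)$, there is no quadratic term, and the cubic term is a universal linear combination of the values of $R(\cdot,\cdot)\cdot$ on these vectors. Thus $u'(0)=O(\beta+d^2)$. Since the Ricci tensor vanishes, we also have $\sum_vu''(0)=O(d\beta+d^2)$. The chain rule gives
\[
\LL_O\psi_0=(\operatorname{tr}\nabla^2T)(u)+O(d^2\beta+d^5).
\]
By~\eqref{dist.eq} and~\eqref{poisson.eq}, we can take $\psi=\psi_0-\delta/2$ near the diagonal.
\end{proof}

The two inequalities have opposite signs in front of $|O-\Pi|^2$. We combine them by using two different scales. For a large number $\sigma$, put $\eta=\sigma^{-1/100}$ and $\tau=\eta/\sigma$. For a measurable map $\gamma\colon[-3,3]\to X$, define
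\[
\Psi(\gamma)=\int_{-1}^1\psi\big(\gamma(x),\gamma(x+\tau)\big)\,dx
+\frac{B}{\eta^3\tau}\int_{-2}^2\int_0^{\eta\tau}\delta\big(\gamma(x),\gamma(x+r)\big)\,dr\,dx,
\]
where $B$ is a large constant depending only on $X$. Given a unitary frame $e_j$ along $\gamma$, we define $\LL\Psi$ by applying $\LL_O$ to both integrands, where $O$ maps the frame at the first point to the frame at the second.

\begin{prop}\label{gain.prop}
Let $c_0>0$. Let $\gamma$ be absolutely continuous, and let $e_j$ be a continuous unitary frame along $\gamma$. Assume that $\gamma'=\sum(a^0_j+a^1_j)e_j$, where
\[
|a^0|+|(a^0)'|\leq\sigma\eta^{-1/10},\qquad\int_{-1}^1|a^0|^2\geq c_0\sigma^2,\qquad\|a^1\|_{L^2}\leq\sigma^{1/3}.
\]
Then $\LL\Psi\geq c\eta^4$ for $\sigma\geq C$, with $c,C$ depending also on $c_0$.
\end{prop}

\begin{proof}
Put $a=a^0+a^1$ and $\ell=2\eta^{9/10}$. The hypotheses give
\begin{equation}\label{window.eq}
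\int_x^{x+\tau}|a(y)-a^0(x)|\,dy\leq\tau^2\sigma\eta^{-1/10}+\tau^{1/2}\sigma^{1/3}\leq\eta^{16}.
\end{equation}
So $\gamma$ has length at most $\ell$ on intervals of length $\tau$, and at most $\eta\ell$ on intervals of length $\eta\tau$. Let $w(x)\in U(n)$ be the matrix of the frame $e_j$ with respect to a parallel unitary frame along $\gamma$, and put
\[
\Theta^2=\frac1{\eta^3\tau}\int_{-2}^2\int_0^{\eta\tau}|w(x+r)-w(x)|^2\,dr\,dx.
\]
For $r\leq\eta\tau$, parallel transport along $\gamma|_{[x,x+r]}$ differs from $\Pi$ by $O(\eta^2\ell^2)$. By Lemma~\ref{two.lem}, the second term of $\LL\Psi$ is at least
\begin{equation}\label{small.eq}
B\big(\tfrac12\Theta^2-C\eta^2\ell^4\big).
\end{equation}

For $r\leq\eta\tau/2$, compare both $w(x)$ and $w(x+r)$ with $w(x+r')$, and average over $r'\in[\eta\tau/2,\eta\tau]$. This shows that $w(\cdot+r)-w$ has norm at most $C\eta\Theta$ in $L^2[-\frac32,\frac32]$. Adding $O(\eta^{-1})$ such increments, we see that the bounded function
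\[
\theta(x)=|w(x+\tau)-w(x)|+\frac1\tau\int_0^\tau|w(x+r)-w(x)|\,dr
\]
satisfies $\int_{-1}^1\theta^2\leq C\Theta^2$.

In normal coordinates at $\gamma(x)$, the parallel frame along $\gamma|_{[x,x+\tau]}$ is constant up to $O(\ell^2)$. Hence~\eqref{window.eq} gives
\[
\gamma(x+r)=r\,w(x)a^0(x)+O(\ell\theta(x)+\ell^3),\qquad0\leq r\leq\tau.
\]
In particular, the distance $d$ between $\gamma(x)$ and $\gamma(x+\tau)$ satisfies $d^4\geq c\tau^4|a^0(x)|^4-C\theta(x)^2-C\ell^{12}$. Moreover, $\gamma|_{[x,x+\tau]}$ and the geodesic with the same endpoints bound a disc of area $O(\ell^2\theta(x)+\ell^4)$. The holonomy around this loop is bounded by $C$ times the area, so $|O-\Pi|\leq C(\theta(x)+\ell^4)$. By Lemma~\ref{two.lem}, the first term of $\LL\Psi$ is at least
\begin{equation}\label{large.eq}
c\tau^4\int_{-1}^1|a^0|^4-C\Theta^2-C\ell^8\ \geq\ cc_0^2\eta^4-C\Theta^2-C\ell^8.
\end{equation}
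We choose $B$ so that $\Theta^2$ has a positive coefficient in the sum of~\eqref{small.eq} and~\eqref{large.eq}. Since $\eta^2\ell^4+\ell^8=o(\eta^4)$, the proposition follows.
\end{proof}

\section{An extremal problem}

Let $b_-,b_+,b_0\colon X\to[0,1]$ be functions with $C^2$ norm at most $1$. Let $k\geq10$ be a large absolute constant, an integer which will be fixed in Step~3 below. For parameters $N,K\geq1$ and $t>0$, define a function on $\R\times X$ by
\[
W_t(x,p)=
\begin{cases}
N\big(1-e^t(1-x^2)\big)_+^k\,b_\pm(p)&\text{if }0\leq\pm x<1,\\
Nb_0(p)&\text{if }|x|\geq1.
\end{cases}
\]
Let $d\nu=dx/\pi(1+x^2)$ be the normalized arc length of $\partial\D$. Viewing $f\in\mathcal D$ as a map on $\HH$, we set
\[
F_t(f)=A(f)+K\log\int_\R e^{W_t(x,f(x))}d\nu(x),\qquad M(t)=\min_{\mathcal D}F_t\geq0.
\]
The minimum exists by Lemma~\ref{gromov.lem}(2). The penalty leaves the interval $\{x^2\leq1-e^{-t}\}$ free. The following estimate bounds the cost of shrinking this interval.

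\begin{thm}\label{slope.thm}
Let $0<t_0\leq1$ and $K\leq t_0^{-1/2}$, and put $\Lambda=Nt_0^k$. Then
\[
M(t_0)\leq M(t)+C\big(\log(3+\Lambda)\big)^C\,\frac t{t_0}\qquad\text{for all }t\geq t_0,
\]
where $C$ does not depend on $N$, $K$, $t_0$, $b_\pm$ or $b_0$.
\end{thm}

\begin{proof}
We dilate $\HH$ by the factor $Y=20t_0^{-1/2}$. In the new coordinate, $d\nu=Y\,dx/\pi(Y^2+x^2)$, and $W_t$ jumps at $\pm Y$. For $t\geq t_0$ we have
\begin{equation}\label{W.eq}
W_t(x,\cdot)=0\ \text{ for }|x|\leq10,\qquad\|W_t(x,\cdot)\|_{C^2}\leq\Lambda x^{2k}.
\end{equation}
Put $\sigma=C_3(\log(3+\Lambda))^{10000}$ and $L=\lceil\log((3+\Lambda)\sigma)\rceil$. By taking $C_3$ large, we can make $L^3\eta^{1/10}$ as small as we wish, uniformly in $\Lambda$.

By Lemma~\ref{gromov.lem}(2), the functional
\[
F_t(f)-\sigma^{1/4}\Psi(f|_{[-3,3]})+\sigma^2Y^2t
\]
attains its minimum on $\mathcal D\times[t_0,\infty)$ at some $(f,t)$. We claim that $t=t_0$. Since $|\sigma^{1/4}\Psi|\leq\sigma$, this implies the theorem.

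Assume by contradiction that $t>t_0$. Lemma~\ref{reg.lem} applies to $f$. Let $\gamma=f|_\R$, let $e_j$ be the frame of Theorem~\ref{frame.thm}, and write $f'=\sum a_je_j$ in the coordinate of $\HH$. We write $W$, $\partial_xW$ and $\nabla W$ for $W_t$ and its partial derivatives evaluated at $(x,\gamma(x))$. Define the measures
\[
\mu=\frac{Ke^W\nu}{\int e^Wd\nu},\qquad\mu'=(1-e^{-W})\mu.
\]
Then $\mu(\R)=K\leq Y$, $\mu-\mu'\leq dx$ and $\mu'\leq W\mu$.

\medskip\noindent
\textbf{Step 1: variation of $t$.}
Put $V(x)=(1-x^2/Y^2)/2x$. For $10\leq|x|<Y$, a direct computation gives
\[
-Y^{-2}\partial_tW=V\partial_xW\geq k(1-x^2/Y^2)\,W/x^2,
\]
where we used $1-e^t(1-x^2/Y^2)\leq x^2/Y^2$. For $|x|<10$ and $|x|>Y$ both derivatives vanish. As $t$ is an interior minimum,
\begin{equation}\label{force.eq}
\int V\partial_xW\,d\mu=\sigma^2.
\end{equation}
We use this on $\{|x|\leq Y/2\}$ and the bound on the total mass elsewhere, and obtain
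\begin{equation}\label{mass.eq}
\int(x^{-2}+Y^{-2})\,d\mu'\leq\frac{2\sigma^2}k+1,\qquad\int_{|x|\geq10}x^{-2}d\mu\leq C\sigma^2.
\end{equation}

\medskip\noindent
\textbf{Step 2: first variation of $f$.}
The derivative of $A$ in the direction of a holomorphic section $v$ is $\int\langle-J\gamma',v\rangle dx$. That of the penalty is $\int\langle g^0,v\rangle dx$, where $g^0dx=\nabla W\,d\mu$. That of $-\sigma^{1/4}\Psi$ is $\int\langle g^1,v\rangle dx$, where $g^1$ is supported in $[-3,3]$ and $|g^1|\leq C\sigma^{1/4}\eta^{-2}=C\sigma^{27/100}$. Thus
\begin{equation}\label{EL.eq}
\int_\R\langle g^0+g^1-J\gamma',v\rangle\,dx=0.
\end{equation}
By Theorem~\ref{frame.thm}(2) and density, this holds for all $v=\sum c_je_j$ with $c_j\in H^2$. Fix $z\in\HH$, and take for $v$ the complex multiples of $e_j/(x-\bar z)$. Cauchy's formula gives $a=a^0+a^1$, where
\begin{equation}\label{cauchy.eq}
a^i_j(z)=-\frac1{2\pi}\int_\R\frac{g^i_j(x)}{x-z}\,dx,\qquad g^i=\sum g^i_je_j.
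\end{equation}
The Cauchy transform is bounded on $L^2$, so $\|a^1\|_{L^2(\R)}\leq\sigma^{1/3}$.

\medskip\noindent
\textbf{Step 3: the free boundary has speed of order $\sigma$.}
Let $\beta\geq0$ be an even smooth function with support in $(-5,5)$ and integral $1$. Consider
\[
Z(z)=\int\frac{\beta(s)\,ds}{z-s}-z\int\frac{\beta(s)\,ds}{Y^2-s^2}.
\]
The vector field $Z\partial_z$ is smooth on the closed disc, so we can take $v=Zf'$ in~\eqref{EL.eq}. On the real axis $\im Z=-\pi\beta$. Hence
\begin{equation}\label{noether.eq}
\pi\int\beta|\gamma'|^2=-\int\langle g^0,Z\gamma'\rangle-\int\langle g^1,Z\gamma'\rangle.
\end{equation}
For real $|x|\geq10$,
\[
Z(x)=2V(x)\int\frac{x^2Y^2\,\beta(s)\,ds}{(x^2-s^2)(Y^2-s^2)}.
\]
Thus $Z(\pm Y)=0$, and $2\leq Z/V\leq3$ for $10\leq|x|<Y$. Moreover, for $|x|\geq10$ the divergence $\Div_\nu Z=Z'-2xZ/(Y^2+x^2)$ has modulus at most $C_0(x^{-2}+Y^{-2})$, where $C_0$ is absolute. We fix $k\geq4C_0$.

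The derivative of $e^W-1$ along $\R$ is $e^W(\partial_xW+\langle\nabla W,\gamma'\rangle)$. We integrate it by parts against $Z\,d\nu$. There are no boundary terms: $W$ vanishes at $\pm10$, $Z$ vanishes at $\pm Y$, and $Z\,d\nu/dx$ vanishes at infinity. We get
\[
-\int\langle g^0,Z\gamma'\rangle=\int Z\partial_xW\,d\mu+\int\Div_\nu Z\,d\mu'.
\]
By~\eqref{force.eq} and~\eqref{mass.eq}, this lies between $\sigma^2$ and $4\sigma^2$. For fixed $\beta$, the last term of~\eqref{noether.eq} is $O(\sigma^{1/3}\|\gamma'\|_{L^2[-3,3]})$, uniformly in $Y$. Take first a function $\beta$ which is positive on $[-4,4]$, and then one supported in $(-1,1)$. Since $\|a^1\|_{L^2}\leq\sigma^{1/3}$, we conclude that
\begin{equation}\label{speed.eq}
\int_{-4}^4|a^0|^2\leq C\sigma^2,\qquad\int_{-1}^1|a^0|^2\geq c\sigma^2.
\end{equation}

\medskip\noindent
\textbf{Step 4: $a^0$ varies slowly.}
By~\eqref{W.eq}, \eqref{mass.eq} and~\eqref{cauchy.eq}, $a^0$ extends holomorphically to $\{|z|<10\}$, and its derivative of order $2k+1$ is at most $C\Lambda\sigma^2$ on $\{|z|\leq8\}$. On this disc, $a^0$ is therefore a polynomial of degree at most $2k$ up to $O(\Lambda\sigma^2)$. The first inequality in~\eqref{speed.eq} bounds the polynomial, and we find $|a^0|\leq Ce^{2L}$ on $\{|z|\leq8\}$.

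It follows that a Taylor polynomial of degree $O(L)$ approximates $a^0$ within $1$ in $C^1[-4,4]$. A polynomial $q$ of degree $m\geq1$ on $[-4,4]$ satisfies $\|q\|_\infty\leq Cm\|q\|_{L^2}$ and $\|q'\|_\infty\leq Cm^2\|q\|_\infty$, by the inequalities of Nikolskii and Markov. Hence, on $[-4,4]$,
\[
|a^0|+|(a^0)'|\leq CL^3\sigma\leq\sigma\eta^{-1/10}.
\]
All the hypotheses of Proposition~\ref{gain.prop} now hold, so $\LL\Psi\geq c\eta^4$.

\medskip\noindent
\textbf{Step 5: second variation of $f$.}
Fix two holomorphic functions $\varphi_0,\varphi_1$, smooth on the closed disc and of modulus $1$ on $[-3,3]$, such that $|\varphi_0|\leq1$ and
\[
|\varphi_0(x)|\leq e^{-1},\qquad|\varphi_1(x)|\leq C|x|^{-2k-1}\qquad\text{for }|x|\geq10.
\]
We can take for $\varphi_0$ an outer function, and for $\varphi_1$ an outer function times $(z+i)^{-2k-1}$. Put $\varphi=\varphi_0^L\varphi_1$. Consider holomorphic families tangent to $\varphi e_1,\dots,\varphi e_n$, and take the sum of the Laplacians in $\zeta$ of each term of the functional.

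By Lemma~\ref{levi.lem}, the area contributes at most $CL^2$. For the other terms, recall that holomorphic curves in a K\"ahler manifold are harmonic. So the Laplacian of a function along such a curve, with tangent vector $v$, is the sum of its Hessians on $v$ and $Jv$. By~\eqref{W.eq}, \eqref{mass.eq} and the concavity of the logarithm, the penalty contributes at most
\[
C\int_{|x|\geq10}|\varphi|^2(1+\Lambda)^2x^{4k}\,d\mu\leq Ce^{-2L}(1+\Lambda)^2\sigma^2\leq C.
\]
On $[-3,3]$ we have $|\varphi|=1$ and $|\varphi(x+r)-\varphi(x)|\leq CLr$. Thus $\Psi$ contributes $\LL\Psi+O(L\tau\eta^{-2})\geq c\eta^4$. As $f$ is a minimizer, we obtain
\[
0\leq CL^2-c\sigma^{1/4}\eta^4=CL^2-c\sigma^{21/100}.
\]
This is false when $C_3$ is large, which gives the desired contradiction.
\end{proof}

\section{Proof of Theorem~\ref{short.thm}}

Since $\dim_\R X\geq4$, by~\S\ref{htpy.sect} we may assume that $P$ is an embedded real-analytic arc. Its complexification is an embedded disc. So a neighbourhood of $P$ has holomorphic coordinates in which $P=[-1,1]\times\{0\}\subset\C^n$, with $p_\pm=(\pm1,0)$, cf.~\cite{Roy}. We denote by $c_P,C_P$ constants which may depend on $P$ and on these coordinates.

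Choose $b_\pm$ comparable to $\dist(\cdot,p_\pm)^2$, independently of $P$. Choose $b_0$ vanishing on $P$, with $b_0\geq c_P\dist(\cdot,P)^4$. Since $b_0\geq0$ and $\|b_0\|_{C^2}\leq1$, we have $b_0\leq Cb_\pm$.

We first use Theorem~\ref{slope.thm} twice: once to find a disc of moderate area, and once more to obtain local bounds which do not depend on $P$.

\begin{prop}\label{disc.prop}
For every sufficiently large power $R$ of $2$, there is a holomorphic map $f\colon\HH\to X$, continuous on the closed disc, such that:
\begin{enumerate}
\item $A(f)\leq C_P(\log R)^C\leq R$;
\item for $2\leq\rho\leq R$, the area of $f$ on $\{|z|<\rho\}$ is at most $C\rho^2$, and
\[
\int_2^\rho\exp\big((x^2/2)^k\,b_\pm(f(\pm x))\big)\,dx\leq C\rho^2;
\]
\item $\int_{-8}^8\exp\big(cR^{2k}\,b_0(f(-R/x))\big)\,dx\leq C$.
\end{enumerate}
\end{prop}

\begin{proof}
Take first $N=R^{2k+1}$ and $K=1$. Map $\HH$ conformally onto a thin lens in $\C\times\{0\}$, bounded by $P$ and a circular arc below it, so that $\pm1$ goes to $p_\pm$ and $\{|x|\geq1\}$ goes to $P$. This map is H\"older continuous. Along its boundary, $W_t$ vanishes unless $0<1-x^2<e^{-t}$. Hence $W_t\leq1$ for $t=C_P\log R$, and $M(C_P\log R)\leq C_P$. Now apply Theorem~\ref{slope.thm} with $(t_0,t)=(1,C_P\log R)$, and then with $(4^{-j},4^{1-j})$ for $1\leq j\leq\log_2R$. We obtain
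\begin{equation}\label{polylog.eq}
M(R^{-2})\leq C_P(\log R)^C.
\end{equation}

From now on, take $N=R^{2k}$, $K=R$ and $t_0=R^{-2}$. Jensen's inequality gives $R\log\int e^Wd\nu\leq\log\int e^{RW}d\nu$, so~\eqref{polylog.eq} still holds. This time $\Lambda=1$, and Theorem~\ref{slope.thm} reads
\begin{equation}\label{linear.eq}
M(t_0)\leq M(t)+CR^2t\qquad\text{for }t\geq t_0.
\end{equation}
Let $h$ be a minimizer of $F_{t_0}$; it is continuous on the closed disc by Lemma~\ref{reg.lem}. Put
\[
I_r=\int_{|x|<r}\big(e^{W_{t_0}(x,h(x))}-1\big)\,d\nu.
\]
For large $R$ we have $I_\infty\leq1$ by~\eqref{polylog.eq}.

Let $1/R\leq r\leq1/2$. We compare $h$ with the disc obtained by cutting away $\{|z|\leq r\}$. The map $\jmath(z)=(z+r^2/z)/(1+r^2)$ sends $\{z\in\HH:|z|>r\}$ conformally onto $\HH$ and fixes $\pm1$. Define $t$ by $e^t=(1+r^2)^2/(1-r^2)^2$, so that $t_0\leq t\leq Cr^2$. The image of the semicircle $\{|z|=r\}$ is the free interval of $W_t$. For $r\leq|x|<1$,
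\[
e^t(1-\jmath(x)^2)=\frac{(1-x^2)(1-r^4/x^2)}{(1-r^2)^2}\geq\frac{1-x^2}{1-r^2}\geq e^{t_0}(1-x^2).
\]
Therefore $W_t(\jmath(x),\cdot)\leq W_{t_0}(x,\cdot)$ for all real $|x|\geq r$. On this set we also have $\jmath^*\nu\leq(1+3r^2)\nu$. So the integral in $F_t(h\circ\jmath^{-1})$ is at most $1+I_\infty-I_r+3r^2$. By the concavity of the logarithm,
\[
M(t)\leq F_t(h\circ\jmath^{-1})\leq M(t_0)-\Area(h|_{|z|<r})-\tfrac12RI_r+3Rr^2.
\]
Together with~\eqref{linear.eq}, this gives $\Area(h|_{|z|<r})+RI_r\leq CR^2r^2$. The same bound is clear for $1/2\leq r\leq1$.

Put $f(z)=h(z/R)$. Then (1) is~\eqref{polylog.eq}. For $2\leq\pm x<R$ we have $W_{t_0}(x/R,\cdot)\geq(x^2-2)^kb_\pm$, and (2) follows. For $|x|\geq1/8$ we have $W_{t_0}(x,\cdot)\geq cR^{2k}b_0$, so (3) follows from $I_\infty\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short.thm}]
Let $f$ be as in Proposition~\ref{disc.prop}. We cut a smaller disc out of $f$, bounded by a path of bounded length and a path very close to $P$.

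\medskip\noindent
\textbf{Step 1: removing the bad boundary points.}
Let $R_0$ be a large constant independent of $P$, and let $R_0\leq\rho\leq R/2$. We apply Lemma~\ref{bypass.lem} in the coordinate $\pm64\log(\pm z/\rho)$, with $b=b_\pm$, $r=\rho^{-7}$ and $E=C\rho^2$. This is allowed: by Proposition~\ref{disc.prop}(2), the exceptional set has measure at most $C\rho^2\exp(-c\rho^{2k-7})$, and $2k-7>9$. Finitely many of the resulting rectangles cover a neighbourhood of $\{R_0\leq|x|\leq R/2\}$ in $\overline\HH$. On their top and vertical sides,
\begin{equation}\label{sides.eq}
\dist(f(z),p_\pm)\leq C|z|^{-7/2}.
\end{equation}
By Proposition~\ref{disc.prop}(3), we can also apply the lemma in the coordinate $-R/z$, with $b=b_0$, $r=1/R$ and $E=R$. This gives one more rectangle. It lies in $\{|z|>R/4\}$ and covers $\{|x|\geq R/2\}\cup\{\infty\}$, and on its top and vertical sides $\dist(f,P)\leq C_PR^{-1/4}$.

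Let $G\subset\HH$ be the complement of all these rectangles, which we perturb slightly so that their sides meet transversally. By Proposition~\ref{disc.prop}(2) and the Cauchy--Schwarz inequality, there is a semicircle $S_0$ centred at $0$, with radius in $[4R_0,8R_0]$, whose image has length at most $C$. Let $S_1$ be the semicircle of radius $R/16$. The part $Q$ of $G$ between $S_0$ and $S_1$ is a topological quadrilateral, whose left and right sides satisfy~\eqref{sides.eq} for $p_-$ and $p_+$ respectively.

\medskip\noindent
\textbf{Step 2: a cross-cut of bounded length.}
Fix a smooth non-decreasing convex function $\lambda$ on $\R$, which vanishes on $(-\infty,\frac12]$, is affine on $[3,\infty)$, and has $\lambda''>0$ on $[1,2]$. Let $\kappa$ be a holomorphic chart centred at $p_+$, whose domain stays away from $p_-$. Let $\chi$ be a cut-off function in this domain, equal to $1$ near $p_+$. Both are chosen independently of $P$, and before $R_0$. On $G\cap\{2R_0<|z|<R/4\}$ put
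\[
H(z)=z^3\kappa(f(z)),\qquad U=\chi(f)\,\lambda(1+\log|H|),
\]
with $|H|=\infty$ and $U=0$ where $f$ leaves the chart. By~\eqref{sides.eq}, $U$ vanishes near the left and right sides.

The function $\lambda(1+\log|w|)$ is plurisubharmonic on $\C^n$, and strictly so on $\{1\leq|w|\leq2\}$. Where $d\chi\neq0$, the factor $\lambda(1+\log|H|)$ is an affine function of $3\log|z|+\log|\kappa(f)|$. Writing $T=\{1<|H|<2\}$, we therefore have
\[
0\leq U\leq C\log|z|,\qquad\Delta U\geq c|H'|^2\mathbf 1_T-C\big(|f'|^2+|z|^{-2}\big)\log|z|.
\]
We integrate against a radial cut-off function and use Proposition~\ref{disc.prop}(2). This gives
\[
\int_{T\cap Q\cap\{\rho<|z|<2\rho\}}|H'|^2\leq C\rho^2\log\rho.
\]
On $T$ we have $|f'|\leq C|z|^{-3}(|H'|+|z|^{-1})$. By the coarea formula,
\[
\int_1^2\operatorname{length}f\big(Q\cap\{|H|=s\}\big)\,ds\leq\int_{T\cap Q}|H'||f'|\leq C\sum_{j\geq1}j2^{-j}\leq C.
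\]
Choose a regular value $s\in(1,2)$ of $|H|$, and of its restrictions to $S_0$ and $S_1$, for which this length is at most $C$.

The right side of $Q$ lies in one component of $\overline Q\cap\{|H|\leq s\}$, and this component does not meet the left side. Follow its outer boundary, starting along $S_1$ from the right corner, until it first meets $S_0$. We get a simple arc $\alpha_+$, made of pieces of $\{|H|=s\}$ and of pieces of $S_1$ on which $\dist(f,p_+)\leq CR^{-3}$. In the same way we construct $\alpha_-$, starting from the left corner. The two arcs are disjoint, as their images are close to $p_+$ and $p_-$ respectively. Joining them along $S_0$, we obtain a cross-cut $\alpha$ of $G$, which we orient from left to right. The image of $\alpha\setminus S_1$ has length at most $C$.

Let $\Phi_0\colon X\to X$ be a $3$-Lipschitz map which collapses the balls of radius $CR^{-3}$ around $p_\pm$ to their centres, preserves the doubled balls, and is the identity outside them. Then
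\[
P'=\Phi_0\circ f\circ\alpha
\]
is a path from $p_-$ to $p_+$. Its length is bounded by a constant $\ell_0$ independent of $P$ and $R$.

\medskip\noindent
\textbf{Step 3: closing up along $P$.}
Let $G'$ be the Jordan domain bounded by $\alpha$ and by the arc $\Gamma$ of $\partial G$ which joins the endpoints of $\alpha$ outside $S_1$. Let $\varrho$ be the Euclidean distance to $P$ in the coordinates fixed at the beginning of this section. For a suitable $r=C_PR^{-1/4}$, the set $\{\varrho<r/2\}$ contains $f(\Gamma)$ and the two doubled balls.

The function $r\lambda(\varrho/r)$ is convex, of class $C^{1,1}$, and Lipschitz uniformly in $r$. Near the shell $\{r\leq\varrho\leq2r\}$, its Hessian dominates that of $c\varrho^2/r$. Hence it dominates that of $c|\im w|^2/r$, which is strictly plurisubharmonic in $w\in\C^n$. Multiply $r\lambda(\varrho/r)$ by a cut-off function which equals $1$ near $P$ and does not depend on $R$, and let $U_1$ be the pull-back of the product under $f$. For large $R$,
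\[
\Delta U_1\geq\frac{c_P}r|f'|^2\mathbf 1_{\{r\leq\varrho\circ f\leq2r\}}-C_P|f'|^2,\qquad|\nabla U_1|\leq C_P|f'|.
\]
Moreover, $U_1$ vanishes near $\Gamma$ and near $\alpha\cap S_1$, while the rest of $\partial G'$ has an image of bounded length. Green's formula on $G'$ gives
\begin{equation}\label{shell.eq}
\Area\big(f|_{G'\cap\{r\leq\varrho\circ f\leq2r\}}\big)\leq C_Pr\,(1+A(f))\leq C_PR^{-1/4}(\log R)^C.
\end{equation}

Let $\Phi_1\colon X\to X$ be the nearest point projection to $P$ on $\{\varrho\leq r\}$, the identity outside $\{\varrho\leq2r\}$, and the linear interpolation in between. It is $C_P$-Lipschitz and moves points by at most $C_Pr$. Consider $u=\Phi_1\circ\Phi_0\circ f$ on $G'$. Where $\varrho\circ f\leq r$, it takes values in $P$ and has area zero. Where $f$ is outside $\{\varrho\leq2r\}$, it equals $f$. Its area on the remaining set tends to $0$ as $R\to\infty$, by~\eqref{shell.eq}.

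The oriented boundary of $u$ consists of $\Phi_1\circ P'$, followed by a path inside $P$ from $p_+$ to $p_-$. The former is joined to $P'$ by a homotopy of area at most $C_Pr\ell_0$, and the latter to $P^{-1}$ by a homotopy of area zero. Hence $P\rightsquigarrow_\eps P'$ for large $R$.
\end{proof}

\section{Existence of almost rational curves}\label{sec.rc}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
We may assume that the given discs have positive total area $a$. Join their boundaries to $p_+$ by paths, and let $\xi$ be the product of the resulting loops at $p_+$. For every path $P$ from $p_-$ to $p_+$, the loop $(P\xi)P^{-1}$ bounds a disc made of the given holomorphic discs and of pieces of area zero.

Start from any path $P_0$. By Theorem~\ref{short.thm}, we can choose inductively paths $P_i$ of length at most $\ell_0$ such that
\[
P_{i-1}\xi\rightsquigarrow_{2^{-i-1}\eps}P_i.
\]
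For $i<j$, the loop $P_jP_i^{-1}$ then bounds an $\eps/2$-holomorphic disc whose holomorphic part contains $j-i$ copies of each of the given discs.

Parametrize the paths $P_i$ with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly. By~\S\ref{htpy.sect}, there are thus pairs $i<j$, with $j-i$ arbitrarily large, such that $P_j$ and $P_i$ are joined by a homotopy of area less than $\eps/2$. Gluing this homotopy to the disc, we get an $\eps$-holomorphic sphere of area at least $(j-i)a$.
\end{proof}

For a sphere $u$ in a compact K\"ahler manifold $(X,\omega)$, put $e(u)=\Area(u)-\int u^*\omega\geq0$. If $u$ is $\eps$-holomorphic, then $e(u)<2\eps$. If $u$ is weakly conformal, then $e(u)$ is a constant multiple of $\int|\bar\partial u|^2$.

\begin{proof}[Proof of Theorem~\ref{min.thm}]
A torus quotient has $\pi_2=0$, so (2) implies (1). Conversely, if (1) holds, then a finite \'etale cover of $X$ has a Calabi--Yau factor~\cite{Bea}. Applying Theorem~\ref{main.thm} to this factor with the induced metric, we find $u\colon S^2\to X$ with $e(u)<\eps$ and $\int u^*\omega>0$.

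By the theorem of Sacks and Uhlenbeck~\cite{SU}, in the form given in~\cite{SY}, the class of $u$ is a sum of classes of non-constant branched minimal spheres $u_1,\dots,u_m$. Each of them has least area in its homotopy class, and $\sum\Area(u_i)\leq\Area(u)$. Since $\omega$ is closed, $m\geq1$ and $\sum e(u_i)\leq e(u)<\eps$. So any $u_i$ satisfies (2).
\end{proof}

\begin{cor}\label{dich.cor}
Let $X$ be a Calabi--Yau manifold with a K\"ahler metric, and let $u_i$ be minimal spheres as in Theorem~\ref{min.thm}, with $e(u_i)\to0$. After reparametrization, a subsequence converges locally to a non-constant holomorphic map $\C\to X$. If $X$ contains no rational curve, then $\Area(u_i)\to\infty$.
\end{cor}

\begin{proof}
The $u_i$ are harmonic maps from the round sphere. They are not null-homotopic, so $\max|du_i|$ is bounded away from $0$. Rescale them around a point where this maximum is attained. By elliptic regularity, a subsequence converges locally smoothly to a non-constant harmonic map from $\C$, and this map is holomorphic because $\int|\bar\partial u_i|^2\to0$. If the areas are bounded along a subsequence, the same argument gives a limit of finite area, which extends to a rational curve.
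\end{proof}

\begin{rem}
Let us explain what separates these results from Conjecture~\ref{conj}. For a harmonic sphere $u$, the connection makes $u^*T_X$ a holomorphic bundle, and the conjugate of $\bar\partial u$ is a holomorphic section of $K_{\mathbb P^1}\otimes u^*T_X^\vee$, cf.~\cite{SY}. Thus $u$ is a rational curve as soon as $H^1(\mathbb P^1,u^*T_X)=0$. For Conjecture~\ref{conj}, it would suffice to find one such sphere among those of Theorem~\ref{min.thm}, or a sequence of them with $e(u_i)\to0$ and bounded area. On a very general K3 surface neither exists, the obstruction being the holomorphic $2$-form. Our construction uses neither projectivity nor the vanishing of $H^0(X,\Omega_X^2)$, and we do not know how to exploit these conditions to remove the error.
\end{rem}

\end{document}
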